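# Optimal Trade-offs between Rounds and Samples in Federated Private PCA and Tensor Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing minimax theory for federated private estimation of loading spaces assumes that each client can estimate the loadings by itself. We study the opposite regime for rank-one factor models of any order $K$, with heterogeneous sample sizes $n_j$ and privacy budgets $\varepsilon_j$. For every number of rounds $R$ and every target accuracy, we determine up to a constant factor the value of $S=\sum_j n_j^2\varepsilon_j^2$ that is necessary and sufficient. For principal component analysis in dimension $d$, with constant signal strength and accuracy, it is $Rd^{2+1/R}$ when $R\le\log d$, and $d^2\log d$ thereafter. For order-$K$ tensors of strength $\lambda$, no amount of interaction or computation gives accurate estimation unless $S\gtrsim d^{K+1}\log(d)/\lambda^2$. Above this threshold, logarithmically many rounds attain the harmonic-mean rate known for large clients. The lower bound covers all fully interactive, approximately private protocols. The matching protocol is purely private and asks each client for at most one message.

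*Keywords and phrases:* Differential privacy; interaction; logarithmic Sobolev inequality; minimax optimality; spiked covariance model; tensor factor model.

## 1 Introduction

Principal component analysis (PCA) and its multiway extension, the tensor factor model, describe high-dimensional observations through a few loading vectors. When the observations are spread over hospitals, laboratories or personal devices, federated differential privacy (FDP) requires the loadings to be learned from messages that protect every record. Collaboration matters most when no participant has enough data to find the loadings alone.

The available minimax theory excludes this case. Li et al. (2024), for vectors, and Cen et al. (2026), for tensors, let every client privatize an estimate that is already informative, and average the results in one round. The resulting error is a scaled harmonic mean of the local errors. This leaves open what small clients can achieve together, and how the answer depends on feedback from the server. For instance, Li et al. (2024) note that their formula suggests the rate $d^2/(m\varepsilon^2)$ for locally private PCA with $m$ users, and leave its attainability open.

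We settle these questions for rank-one models, up to constant factors and for every number of rounds. Table 1 lists some cases. Under local privacy, $S=m\varepsilon^2$.

| | $R=1$ | $R=2$ | $R=3$ | $R=4$ | $R$ unlimited |
|---|---|---|---|---|---|
| Vectors | $d^3$ | $d^{2+1/2}$ | $d^{2+1/3}$ | $d^{2+1/4}$ | $d^2\log d$ |
| Matrices | $d^4$ | $d^{3+1/2}$ | $d^{3+2/7}$ | $d^{3+1/5}$ | $d^3\log d$ |
| Order-3 tensors | $d^5$ | $d^{4+1/2}$ | $d^{4+3/11}$ | $d^{4+3/16}$ | $d^4\log d$ |

*Table 1. Necessary and sufficient order of $S$ at constant signal strength and accuracy.*

### 1.1 Related literature

**Private PCA and tensor factor models.** Liu et al. (2022), Cai et al. (2024) and Düngler and Sanyal (2026) study optimal rates with a trusted curator. Wang and Xu (2020) treat bounded data under noninteractive local privacy. The closest works are Li et al. (2024) and Cen et al. (2026). Their lower bounds use the van Trees inequality, which measures the cost of refining a good estimate but not the cost of finding one.

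**Interaction under privacy.** Duchi and Rogers (2019) and Barnes et al. (2020) give lower bounds for fully interactive local protocols, and Auddy et al. (2026) give a multi-round federated bound under sample splitting. Acharya et al. (2022) show that interaction helps sparse mean estimation. Joseph et al. (2019) obtain a round hierarchy for pointer chasing when each user speaks once. They also show that repeated access to users can save exponentially many samples, so full interaction needs its own argument.

**Adaptive search for a spike.** Simchowitz et al. (2018) and Kacham and Woodruff (2023) bound how fast the overlap with a spike can grow under matrix–vector queries and linear measurements. We borrow this viewpoint, but must handle arbitrary private messages. Dudeja and Hsu (2022) prove communication lower bounds for tensor PCA. The use of logarithmic Sobolev inequalities to pass from Fisher information to mutual information appears in Aras et al. (2019), following Efroimovich.

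### 1.2 List of contributions

Firstly, we construct a purely private protocol for any prescribed number of rounds (Theorem 1). It needs no minimum local sample size and loses no logarithmic factor.

Secondly, we prove a matching lower bound for all fully interactive protocols (Theorem 2). Clients may reuse their records arbitrarily, and privacy is required only of the complete transcript. The main tools are a bound on the Fisher information of each round in terms of what has already been learned, and a maximal logarithmic Sobolev inequality.

Thirdly, we evaluate the resulting formula (Corollary 1). This identifies when the harmonic-mean law holds for small clients, and answers the question of Li et al. (2024) for a spike of constant size.

### 1.3 Notation and organization

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_s$ for the $L^s$ norm. The mode-$k$ matricization is $\mathcal M_k$. For unit vectors $a=(a_1,\dots,a_K)$, put $\mathbf a=a_1\otimes\cdots\otimes a_K$ and $a_{-k}=\otimes_{l\ne k}a_l$. For a sequence $(N_r)$, put $\Delta_rN=N_r-N_{r-1}$. The constants $c,C$, and those implicit in $\asymp$, depend only on $K$ and the constant $C_f$ below, unless stated otherwise.

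Section 2 describes the protocol, Section 3 states the results, and Section 4 discusses their limits. All proofs are in the appendix.

## 2 Methodology

### 2.1 Federated model and differential privacy

Client $j\in[m]$ holds a dataset $\mathcal D_j$ of $n_j$ records
$$\mathbf X^{(j)}_t=\sqrt\lambda\,f^{(j)}_t\,a_1\otimes\cdots\otimes a_K+\mathbf E^{(j)}_t,\qquad t\in[n_j],$$
where the loadings $a_k\in\mathbb R^d$ are unknown unit vectors.

An *$R$-round protocol* starts from a public random seed $Z_0$. In round $r$, the clients independently publish messages $Z_{j,r}\sim\mathscr Q_{j,r}(\cdot\mid\mathcal D_j,Z_{<r})$, where $Z_{<r}$ is the earlier transcript. This form covers persistent private randomness, which can be integrated out. Seeds and messages are finite bit strings of unrestricted length, possibly empty. The output is a function of $Z_{\le R}$.

**Definition 1.** A protocol is $(\boldsymbol\varepsilon,\boldsymbol\delta)$-FDP if, for every $j$, every set $A$ of transcripts, and any two inputs that differ by an arbitrary replacement of one record of client $j$, the two laws of the transcript satisfy $\mathbb P(A)\le e^{\varepsilon_j}\mathbb P'(A)+\delta_j$.

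**Definition 2.** For $\alpha\in(0,1]$, a protocol is *$\alpha$-accurate* for mode $k$ if it outputs a unit vector $\widehat a_k$ with $|\widehat a_k\widehat a_k^\top-a_ka_k^\top|^2\le\alpha$ with probability at least $2/3$, for all admissible loadings and factors.

### 2.2 Interactive private loading-space estimation

A *schedule* of length $R'$ is a sequence
$$1/d=q_0\le q_1\le\dots\le q_{R'-1}\le1\le q_{R'}=1/\alpha .$$
For $r<R'$, the number $q_r$ is the intended order of the squared overlap with the loadings after round $r$.

**Algorithm 1.** *Input:* a schedule, disjoint groups of clients $\mathcal J_{r,k}$, and a constant $L\ge4$.

The server draws independent uniform unit vectors $v_1,\dots,v_K$. In each round $r=1,\dots,R'$, the following steps are run for all $k$ in parallel.

1. Each client $j\in\mathcal J_{r,k}$ sets $V_t=\mathcal M_k(\mathbf X_t^{(j)})$ if $q_{r-1}\le d^{-1/2}$, and $V_t=\mathcal M_k(\mathbf X_t^{(j)})v_{-k}$ otherwise. Let $D$ be the number of columns of $V_t$.
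2. Using fresh standard Gaussian arrays $E'_t$ and $g'_t$, it computes
$$V_t^\pm=\frac{V_t\pm E'_t}{\sqrt2},\qquad h_t=\frac{(V_t^+)^\top v_k}{\sqrt{D+|(V_t^+)^\top v_k|^2}},\qquad y_t=V_t^-h_t+\sqrt{1-|h_t|^2}\,g'_t .$$
3. It publishes $\Theta_j\in\mathbb R^d$, drawn from the density proportional to
$$\exp\Big\{-\frac{|\theta|^2}2+\frac{\varepsilon_j}4\sum_{t=1}^{n_j}\sin\Big(\frac{\langle\theta,y_t\rangle}{L\sqrt d}\Big)\Big\}.\tag{1}$$
4. The server forms $W=\sum_{j\in\mathcal J_{r,k}}n_j\varepsilon_j\Theta_j$ and replaces $v_k$ by $W/|W|$.

*Output:* $\widehat a_k=v_k$ for $k\in[K]$.

This is a noisy power method (Hardt and Price, 2014). It sums over the other modes while they are poorly known. Later it projects onto their estimates, as in iterative projection (Han et al., 2024). Published vectors are rounded to a fine grid. We suppress the rounding, which can be made too small to affect any bound below.

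### 2.3 Privacy guarantee

Step 3 is an exponential mechanism (McSherry and Talwar, 2007). Its score is bounded for every input. On typical inputs it responds like a Gaussian mechanism, without the usual factor $\log(1/\delta)$.

**Proposition 1.** *Algorithm 1 is $(\boldsymbol\varepsilon,\mathbf 0)$-FDP.*

## 3 Main theoretical results

Fix $K\ge1$ and $C_f\ge1$.

**Assumption 1 (Latent factors).** If $K\ge2$, the factors are deterministic and unknown, with $n_j^{-1}\sum_t(f_t^{(j)})^2=1$ and $(f_t^{(j)})^2\le C_f$. If $K=1$, they are independent $\mathcal N(0,1)$ variables and $\lambda\le C_f$.

**Assumption 2 (Idiosyncratic noise).** The noise entries are independent $\mathcal N(0,1)$ variables, independent of the factors.

**Assumption 3 (Small clients).** We have $d\ge d_0$ and $\lambda\ge1/d$, and every client has $\varepsilon_j\in(0,1]$ and $n_j(1+\lambda)\le c_0d$. Here $d_0$ is a sufficiently large constant and $c_0$ a sufficiently small one.

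For $K\ge2$, Assumptions 1–2 give the rank-one model of Cen et al. (2026). For $K=1$, they give the spiked covariance model of Li et al. (2024). When $\lambda\ge1$, Assumption 3 says that the nonprivate local rate $d/(n_j\lambda)$ exceeds a constant. The upper bounds in those two papers do not apply in this regime.

Let $\varphi_1(q)=q^{K-1}$ and $\varphi_2(q)=q(q^2+1/d)^{K-1}$. For $q>0$, define
$$\Phi(q)=\begin{cases}\lambda^2q,&K=1,\\ \min\{\lambda\varphi_1(q),\ \lambda^2\varphi_2(q)\},&K\ge2.\end{cases}$$
Informally, $n_j^2\varepsilon_j^2\Phi(q)$ is the Fisher information that client $j$ can release once the loadings are publicly known to squared overlap $q$. Put $S=\sum_jn_j^2\varepsilon_j^2$ and
$$S^*_R(\alpha)=d^2\min\sum_{r=1}^{R'}\frac{q_r}{\Phi(q_{r-1})},\tag{2}$$
where the minimum is over schedules of length $R'\le R$. Finally, put
$$S_0=d^{K+1}/\lambda^2,\qquad R_0=\lceil\log_2d\rceil+1 .$$

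### 3.1 Non-asymptotic upper bound

**Theorem 1.** *Let Assumptions 1–3 hold, $R\ge1$ and $\alpha\in(0,1]$. If $S\ge C\,S_R^*(\alpha)$, then Algorithm 1, with a suitable schedule, groups and constant $L$, uses at most $R$ rounds and is $\alpha$-accurate for all modes simultaneously.*

### 3.2 Minimax lower bound

**Theorem 2.** *Let Assumptions 1–3 hold, $R\ge1$, $\alpha\in(0,1]$, and $0\le\delta_j\le\varepsilon_j^8d^{-4K-20}$ for every $j$. If an $R$-round $(\boldsymbol\varepsilon,\boldsymbol\delta)$-FDP protocol is $\alpha$-accurate for some mode, then $S\ge c\,S_R^*(\alpha)$.*

The constants in both theorems are independent of $R$.

**Remark 1.** Theorem 2 extends to Tucker ranks $(r,\dots,r)$ in dimension $d+r-1$. Each client pads its records with independent noise and places a factor of strength $\lambda$ at each of the $r-1$ new diagonal positions. Given a projector estimate with squared error at most $\alpha/4$, the top eigenvector of its leading $d\times d$ block has squared error at most $\alpha$.

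### 3.3 Explicit rates

**Corollary 1.** *Under the conditions of Theorem 2, the necessary and sufficient order of $S$ is as follows.*

*(i) For $K=1$ and $\bar R=R\wedge\lfloor\log d\rfloor$,*
$$S_R^*(\alpha)\asymp\frac{d^2}{\lambda^2}\Big\{\bar R\Big(\frac d\alpha\Big)^{1/\bar R}+\frac1\alpha\Big\}.$$

*(ii) For every $K$, $S_1^*(\alpha)\asymp d^{K+2}/(\lambda^2\alpha)$.*

*(iii) For every $K$ and $R\ge R_0$,*
$$S_R^*(\alpha)\asymp\frac{d^{K+1}\log d}{\lambda^2}+\frac{d^2(1+\lambda)}{\lambda^2\alpha}.$$

*(iv) For $\lambda\le C_f$, and with constants depending also on $R$ and $\alpha$, $S_R^*(\alpha)\asymp d^{K+1+\kappa_R}/\lambda^2$, where*
$$\kappa_R=\min_{0\le s<R}\ \frac{1+b^{-s}}{2\big(R-s+\sum_{i=1}^sb^{-i}\big)},\qquad b=2K-1 .$$

Under Assumption 3, the harmonic-mean rate has order $d^2(1+\lambda)/(\lambda^2S)$. By (iii), it is the optimal interactive rate when $S\ge CS_0\log d$. When $S\le cS_0\log d$, no protocol is even $1$-accurate. For $K\ge2$, the error therefore drops from constant order to order $(1+\lambda)/(d^{K-1}\log d)$ as $S$ grows by a constant factor. The threshold is proportional to the ambient dimension $d^K$, although there are only $Kd$ loading parameters.

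For locally private PCA with $\lambda\asymp1$, the noninteractive rate is $d^3/(m\varepsilon^2)$. The suggested rate $d^2/(m\varepsilon^2)$ is attained with interaction once $m\varepsilon^2\gtrsim d^2\log d$, and this logarithm cannot be removed.

## 4 Discussion

We have characterized the trade-off between rounds, samples and accuracy for small clients. Allowing clients to speak repeatedly, or allowing a polynomially small $\delta$, improves it by at most a constant factor.

Several questions remain. Firstly, the matching upper bound is proved only for rank one, equal mode dimensions, a common known signal strength and known noise variance. At higher rank, one must also keep the iterates well conditioned over many rounds. Secondly, we do not cover diverging spikes when $K=1$, or clients with $d\ll n_j\ll d/\lambda^2$ when $\lambda$ is small. Lastly, the exponents in the condition on $\delta_j$ are not optimized.

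## A Proofs for the main results

The function $\Phi(q)/q$ is nondecreasing and $\Phi(q)/q^{2K-1}$ is nonincreasing. Since $\lambda\le d$, we have $\Phi(1/d)\ge\lambda^2d^{-K}\ge d^{-K-2}$. Hence
$$\frac{d^2q}{\Phi(q)}\le S_0\quad(q\ge1/d),\qquad\frac{d^2q}{\Phi(q)}\ge2^{1-K}S_0\quad(q\le d^{-1/2}).\tag{3}$$
The $r$th summand in (2) is at least $\int_{q_{r-1}}^{q_r}dq/\Phi(q)$, and the last is at least $1/\{\alpha\Phi(1)\}$. Together with the doubling schedule, this gives
$$S_R^*(\alpha)\ge c\Big\{S_0\log d+\frac{d^2}{\alpha\Phi(1)}\Big\},\qquad S^*_{R_0}(\alpha)\le2R_0S_0+\frac{d^2}{\alpha\Phi(1)}.\tag{4}$$

### A.1 Proof of the privacy guarantee

*Proof of Proposition 1.* Fix the earlier transcript and the auxiliary Gaussian variables. Replacing one record changes one $y_t$, and so changes the exponent in (1) by at most $\varepsilon_j/2$. The normalized density changes by a factor of at most $e^{\varepsilon_j}$. Each client speaks at most once, so the same holds for the transcript. ∎

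### A.2 Auxiliary lemmas for the upper bound

**Lemma 1 (Nearly linear response).** *Let $Y=(y_1,\dots,y_n)$ with $n\le d$, and draw $\Theta$ from (1) with parameter $\varepsilon\le1$. For a unit vector $u$, put $\bar\theta(Y)=\mathbb E\langle\Theta,u\rangle$ and $\beta=\varepsilon/(4L\sqrt d)$. Then $\mathbb Ee^{|\Theta|^2/4}\le e^d$ and $|\bar\theta(Y)|\le\beta\sum_t|y_t|$. If $Y,Y'$ lie in $\mathcal C=\{Y:\|Y\|\le4\sqrt d\}$, then $\operatorname{Var}\langle\Theta,u\rangle\le2$ and*
$$\Big|\bar\theta(Y)-\bar\theta(Y')-\beta\sum_t\langle y_t-y'_t,u\rangle\Big|\le\frac CL\,\beta\sqrt n\,|Y-Y'|,\tag{5}$$
*where $C$ is absolute.*

*Proof.* The density of $\Theta$ relative to $\mathcal N(0,I_d)$ is at most $e^{n/2}$, which gives the exponential moment. Put $x_t=\langle\Theta,y_t\rangle/(L\sqrt d)$. Integration by parts gives $\mathbb E\Theta=\beta\sum_ty_t\,\mathbb E\cos x_t$. This proves the second bound and shows that $|\mathbb E\Theta|\le\sqrt n$ on $\mathcal C$.

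On $\mathcal C$, the Hessian of the negative log-density is within $4/L^2$ of $I_d$. Thus $\Theta$ satisfies a Poincaré inequality with constant $2$. The Brascamp–Lieb and Cramér–Rao inequalities give $\|\operatorname{Cov}\Theta-I_d\|\le C/L^2$.

The derivative of $\bar\theta$ in a direction $U=(U_1,\dots,U_n)$ is
$$\beta\,u^\top\operatorname{Cov}(\Theta)\sum_tU_t-\beta\operatorname{Cov}\{\langle\Theta,u\rangle,F(\Theta)\},\qquad F(\Theta)=\sum_t\langle\Theta,U_t\rangle(1-\cos x_t).$$
The first term is within $C\beta\sqrt n|U|/L^2$ of $\beta\sum_t\langle U_t,u\rangle$. Since $|1-\cos x|\le|x|$,
$$|\nabla F(\Theta)|\le\frac{|U|\,|Y^\top\Theta|}{L\sqrt d}+\frac4L|U^\top\Theta| .$$
The mean and covariance bounds give $\mathbb E|Y^\top\Theta|^2\le Cnd$ and $\mathbb E|U^\top\Theta|^2\le Cn|U|^2$. By the Poincaré inequality, the second term is at most $C\beta\sqrt n|U|/L$ in absolute value. Integrating along a segment in the convex set $\mathcal C$ proves (5). ∎

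**Lemma 2 (One round).** *Let $L$ be a sufficiently large constant, and fix $c_1\in(0,1/2]$. Condition on the rounds before $r$, and suppose that $\langle v_l,a_l\rangle^2\ge c_1q_{r-1}$ for every $l$. Suppose also that, for some $\Lambda\ge1$,*
$$S_{\mathcal J}:=\sum_{j\in\mathcal J_{r,k}}n_j^2\varepsilon_j^2\ge\Lambda d^2q_r/\Phi(q_{r-1}).$$
*Then $\cot^2\angle(W,a_k)\ge c\Lambda q_r$, except with probability at most $C/d+C\log(d)/(\Lambda dq_r)$. Here $c,C$ may depend on $c_1$ but not on $\Lambda$.*

*Proof.* **Step 1. One record.** In both cases of the algorithm, $V_t^\pm=b_tuz^\top+E_t^\pm$. Here $u=\pm a_k$, $z$ is a unit vector, $b_t=\sqrt{\lambda'/2}\,f_t$, and $E_t^\pm$ are independent standard Gaussian matrices. In the first case $(\lambda',D)=(\lambda,d^{K-1})$, and in the second $(\lambda',D)=(\lambda\langle v_{-k},a_{-k}\rangle^2,1)$. Choose the sign of $u$ so that $\rho=\langle v_k,u\rangle\ge0$. In either case,
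$$\mu^2:=\min\{\lambda',\ \lambda'^2\rho^2/D\}\ge c\,\Phi(q_{r-1}).\tag{6}$$

We have $y_t=\xi_tu+g_t$, where $\xi_t=b_t\langle z,h_t\rangle$, and $g_t\sim\mathcal N(0,I_d)$ is independent of $f_t$ and $N_t=(E_t^+)^\top v_k$. Put $x=\langle N_t,z\rangle$ and $A=D+|N_t|^2-x^2$. Then
$$\xi_t=b_t\Psi(x+\rho b_t),\qquad\Psi(s)=s/\sqrt{A+s^2}.$$
The comparison variable $\xi_t^0=b_t\Psi(x)$ is symmetric given the factors $f$.

We have $|\Psi|\le1$ and $0\le\Psi'\le D^{-1/2}$. On $\{|N_t|^2\le2D\}$, which has probability at least $1/2$, we also have $\Psi'\ge1/(27\sqrt D)$ within distance $\sqrt D$ of $x$. Consequently,
$$0\le\xi_t-\xi_t^0\le C\mu(1+f_t^2),\qquad\mathbb E(\xi_t-\xi^0_t\mid f)\ge c\mu(f_t^2\wedge1).\tag{7}$$

**Step 2. Mean along $u$.** Let $Y^0$ have columns $\xi_t^0u+g_t$. Its law given $f$ is invariant under the reflection $I_d-2uu^\top$, so $\mathbb E\{\bar\theta(Y^0)\mid f\}=0$. Both $\|Y\|$ and $\|Y^0\|$ are at most $\|(g_t)_t\|+\sqrt\lambda|f|$. By Assumptions 1 and 3, both matrices lie in $\mathcal C$ except with probability $e^{-cd}$.

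Apply (5) and (7) on this event, and $|\bar\theta(Y)|\le\beta\sum_t|y_t|$ off it. For client $j$, this gives
$$\mathbb E(\langle\Theta_j,u\rangle\mid f)\ge\beta_j\mu\Big(\sum_t\zeta_{j,t}-\eta_j\Big),\qquad\zeta_{j,t}=c(f_t^2\wedge1)-\frac CL(1+f_t^4).$$
Here $\eta_j\ge0$ and $\mathbb E\eta_j\le e^{-cd}$, because $1/\mu$ is at most polynomial in $d$. Fix $L$ so large that $\sum_t\mathbb E\zeta_{j,t}\ge cn_j$.

The sum $\sum_jn_j\varepsilon_j^2\sum_t\zeta_{j,t}$ then has mean at least $cS_{\mathcal J}$. It is deterministic if $K\ge2$. If $K=1$, its variance is at most $CdS_{\mathcal J}$, while $S_{\mathcal J}\ge cd^2$. The Chebyshev and Markov inequalities give
$$\mathbb E(\langle W,u\rangle\mid f)\ge c\mu S_{\mathcal J}/\sqrt d$$
except with probability $C/d$.

**Step 3. Fluctuation along $u$.** By (5), the restriction of $\bar\theta$ to $\mathcal C$ has a $C\beta_j\sqrt{n_j}$-Lipschitz extension, obtained by projecting onto $\mathcal C$. Given $f$, the matrix $Y$ is a $(1+\max_t|b_t|)$-Lipschitz function of $(N_t,g_t)_t$. The Gaussian Poincaré inequality and Lemma 1 therefore give
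$$\mathbb E\operatorname{Var}(\langle\Theta_j,u\rangle\mid f)\le C+C\frac{n_j}d\big(1+\lambda\,\mathbb E\max_tf_t^2\big)\le C\log d .$$
Hence $\langle W,u\rangle\ge c\mu S_{\mathcal J}/\sqrt d$, except with probability $C/d+Cd\log(d)/(\mu^2S_{\mathcal J})$.

**Step 4. Orthogonal part.** The projections $\Theta_j^\perp$ onto $u^\perp$ are independent and rotationally invariant. Let $T=\sum_jn_j^2\varepsilon_j^2|\Theta_j^\perp|^2$. Lemma 1 and Jensen's inequality give $\mathbb P(T>8dS_{\mathcal J})\le e^{-d}$. Given the norms $|\Theta_j^\perp|$, the variable $|W^\perp|^2$ has mean $T$ and variance at most $2T^2/(d-1)$. Thus $|W^\perp|^2\le16dS_{\mathcal J}$ except with probability $C/d$.

Outside the exceptional events, $\cot^2\angle(W,a_k)\ge c\mu^2S_{\mathcal J}/d^2$. Now apply (6). ∎

### A.3 Auxiliary lemmas for the lower bound

Fix a protocol satisfying the privacy conditions of Theorem 2. Draw $a$ from the uniform measure $\pi$ on the product of $K$ spheres. If $K\ge2$, let the factors be independent uniform signs. Every sign pattern satisfies Assumption 1, so accuracy is preserved. For every $K$, the records are now i.i.d. given $a$, with a law $P_a$. Gradients in $a$ are Riemannian.

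Let $\mathcal F_r=\sigma(a,Z_{\le r})$. Define the information density, its running maximum, and the score by
$$\imath_r=\log\frac{p(Z_{\le r}\mid a)}{p(Z_{\le r})},\qquad\imath_r^*=\max_{0\le s\le r}\imath_s,\qquad M_r=\nabla\imath_r .$$
The function $\imath_r$ is smooth in $a$, and $M$ is an $\mathcal F$-martingale with $M_0=0$. Put
$$\widehat q_r=(1\vee\imath_r^*)/d,\qquad\omega_r=1/\Phi(\widehat q_{r-1}\wedge1).$$
The weights $\omega_r$ are predictable, nonincreasing, and at most $S_0/d\le d^{K+2}$.

We use two standard facts.

**(F1)** Suppose that $\nu\propto e^h\pi$ and $\operatorname{Hess}h\preceq d-2-cd$. By the Bakry–Émery criterion (Bakry et al., 2014), every Lipschitz $F$ satisfies
$$\operatorname{Ent}_\nu(F^2)\le(C/d)\,\mathbb E_\nu|\nabla F|^2 .\tag{8}$$
This implies a Poincaré inequality with constant $C/d$. It also implies $\|F\|_s^2\le\|F\|_2^2+C(s/d)\|\nabla F\|_s^2$ for $s\ge2$ (Aida and Stroock, 1994). For vector-valued $F$, apply the latter to $|F-\mathbb E_\nu F|$ and the Poincaré inequality to each coordinate. This gives
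$$\|F\|_s\le|\mathbb E_\nu F|+C\sqrt{s/d}\,\|\nabla F\|_s .\tag{9}$$

**(F2)** A martingale $N$ in a Euclidean space with $N_0=0$ satisfies, with absolute constants (Burkholder, 1991),
$$\Big\|\sum_r|\Delta_rN|^2\Big\|_2\le C\|N_R\|_4^2,\qquad\mathbb P\Big\{\max_r|N_r|+\Big(\sum_r|\Delta_rN|^2\Big)^{1/2}>x\Big\}\le\frac{C\,\mathbb E|N_R|}x .$$

Fix a client $j$, and introduce three auxiliary records that the protocol never sees:
$$\widetilde{\mathbf X}_i=\sqrt\lambda\,\tilde f_i\,\mathbf a+\widetilde{\mathbf E}_i/\sqrt2,\qquad i=0,1,2 .$$
Their factors and standard Gaussian noises are mutually independent and independent of everything else. The variables $\tilde f_0,\tilde f_1$ have the law of a factor. The variable $\tilde f_2$ is uniform on $[-1,1]$ if $K\ge2$, and standard normal if $K=1$. It has the zero-bias law of Goldstein and Reinert (1997): for smooth $F$ with bounded derivative,
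$$\mathbb E\{\tilde f_1F(\tilde f_1)\}=\mathbb EF'(\tilde f_2).\tag{10}$$
Let $\mathcal L$ consist of $\mathcal D_j$ and the auxiliary records. If $K\ge2$, include all their factors as well. Let $\nu$ be the law of $a$ given $\mathcal L$. For a mode $k$, put $T_{1,k}(a)=a_{-k}$ and $T_{2,k}(a)=\mathbf a\otimes a_{-k}$.

**Lemma 3 (The local posterior is diffuse).** *There is an $\mathcal L$-measurable event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le Ce^{-cd}$ on which, for every linear map $B$, every $s\ge2$ and $i\in\{1,2\}$,*
$$\|BT_{i,k}(a)\|_{L^s(\nu)}^2\le C|B|^2\varphi_i(s/d).$$

*Proof.* **Step 1. Curvature.** Let $K\ge2$. Then $\nu\propto e^{\langle H,\mathbf a\rangle}\pi$. Here $H$ is $b$ times the true loading tensor plus $\sqrt b$ times a standard Gaussian tensor, and $b\le\lambda(n_j+6)\le7c_0d$. A net argument gives $\sup_a|\langle H,\mathbf a\rangle|\le b+C\sqrt{bd}$ with probability at least $1-e^{-d}$. The Hessian of $\langle H,\mathbf a\rangle$ is bounded by $K$ times this supremum. Thus (F1) applies when $c_0$ is small.

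Let $K=1$. Rescale the $n_j+3$ records to vectors $x_t\sim\mathcal N(0,I_d+\lambda_taa^\top)$ with $\lambda_t\le2C_f$. Then $\nu\propto e^{a^\top Ha/2}\pi$, where $H=\sum_t\frac{\lambda_t}{1+\lambda_t}x_tx_t^\top\succeq0$. The Hessian is at most $\|H\|$. With probability at least $1-Ce^{-cd}$, the matrix $(x_t)_t$ has spectral norm at most $(1+C\sqrt{c_0})\sqrt d$. Then $\|H\|\le(1-c)d$, and (F1) again applies.

**Step 2. Moments.** We iterate (9), as in Adamczak and Wolff (2015). Write $T_{i,k}=a_{k_1}\otimes\dots\otimes a_{k_\ell}$, and for $J\subseteq[\ell]$ let $T_J$ be the product of the factors indexed by $J$. Differentiation removes one factor and moves its slot to the output of $B$, which preserves $|B|$. Induction gives
$$\|BT_{i,k}\|_s^2\le C|B|^2\sum_{J\subseteq[\ell]}(s/d)^{\ell-|J|}\,|\mathbb E_\nu T_J|^2 .$$

The measure $\nu$ is invariant under changing the signs of any two modes, or of the only mode if $K=1$. Hence $\mathbb E_\nu a_l=0$ for all $l$. For independent $a,a'\sim\nu$, Hölder's inequality and (9) then give
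$$|\mathbb E_\nu T_J|^2=\mathbb E\prod_{l\in J}\langle a_{k_l},a'_{k_l}\rangle\le Cd^{-|J|/2}.$$
For $i=1$, every term with $J\ne\emptyset$ vanishes by symmetry, leaving $(s/d)^{K-1}$. For $i=2$, we have $\ell=2K-1$, and the term $J=[\ell]$ vanishes by symmetry. The others sum to at most $C(s/d)(s/d+d^{-1/2})^{2K-2}$. ∎

**Lemma 4 (Alignment requires public information).** *Let each linear map $B_r$ be measurable with respect to $\mathcal H_r=\sigma(\mathcal L,Z_{<r},Z_{j,r})$, and put $V=\sum_r|B_r|^2$. Then*
$$\mathbb E\sum_{r=1}^R\frac{|B_rT_{i,k}(a)|^2}{\varphi_i(\widehat q_{r-1}\wedge1)}\le C\|V\|_2 .$$

*Proof.* Let $\jmath_r=\log\{p(Z_{\le r}\mid a,\mathcal L)/p(Z_{\le r}\mid\mathcal L)\}$. The message $Z_{j,r}$ is independent of $a$ given $(\mathcal L,Z_{<r})$. Hence the law of $a$ given $\mathcal H_r$ is $e^{\jmath_{r-1}}\nu$. With $0/0=0$, put
$$\Xi_r=\frac{|B_rT_{i,k}(a)|^2\,1_{\mathcal E}}{|B_r|^2\,\varphi_i\{(1\vee\jmath_{r-1})/d\}} .$$
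Split according to $l\le1\vee\jmath_{r-1}<l+1$, and apply Lemma 3 with $s=6l$. This gives $\mathbb P(\Xi_r>x\mid\mathcal H_r)\le\sum_{l\ge1}e^{l+1}(C/x)^{3l}$. Therefore $\mathbb E(\Xi_r^2\mid\mathcal H_r)\le C$.

We next compare $\jmath$ with $\imath$. In each round, list $Z_{j,s}$ before the other messages $Z_{-j,s}$, and write $h$ for the history preceding a message. The likelihood of a transcript factorizes over clients. Thus the other clients' data are independent of $\mathcal L$ given $(a,h)$, and $p(Z_{-j,s}\mid a,\mathcal L,h)=p(Z_{-j,s}\mid a,h)$. It follows that
$$e^{\jmath_r-\imath_r}=\prod_{s\le r}\frac{p(Z_{j,s}\mid h)}{p(Z_{j,s}\mid a,h)}\ \prod_{s\le r}\frac{p(Z_{-j,s}\mid h)}{p(Z_{-j,s}\mid\mathcal L,h)} .$$
The two products are nonnegative supermartingales starting at one, in the filtrations generated by $(a,h)$ and $(\mathcal L,h)$ respectively. By Ville's inequality, $\Gamma=1+\max_r(\jmath_r-\imath_r)_+$ satisfies $\mathbb P(\Gamma>1+2x)\le2e^{-x}$. Moreover, $(1\vee\jmath_{r-1})/d\le\Gamma\,\widehat q_{r-1}$.

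Treating separately the events $\{\widehat q_{r-1}>1\}$ and $\mathcal E^c$, we bound the $r$th summand by
$$|B_r|^2\big(1+d^K1_{\mathcal E^c}+\Gamma^{2K-1}\Xi_r\big).$$
The first two terms contribute at most $C\|V\|_2$. By the Cauchy–Schwarz inequality, the third contributes at most
$$\{\mathbb E(\Gamma^{4K-2}V)\}^{1/2}\Big(\mathbb E\sum_r|B_r|^2\Xi_r^2\Big)^{1/2}\le C\|V\|_2 .\qquad∎$$

**Lemma 5 (Information budget).** *We have $\ \mathbb E\sum_{r=1}^R\omega_r|\Delta_rM|^2\le CS$.*

*Proof.* **Step 1. Reduction to one record.** Let $s_{j,t}$ be the score of $\mathbf X_t^{(j)}$. It is a conditional expectation of the score with the factor known, so $\|s_{j,t}\|_4^2\le C\lambda d\le Cd^2$. We have $M_r=\sum_jM_r^{(j)}$, where $M_r^{(j)}=\sum_t\mathbb E(s_{j,t}\mid\mathcal F_r)$. The increments $\Delta_rM^{(j)}=\nabla\log p(Z_{j,r}\mid a,Z_{<r})$ are centered and independent across $j$, given $\mathcal F_{r-1}$.

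Let $\mathcal D_{j,-t}$ be $\mathcal D_j$ without record $t$, and put $\phi_r^{j,t}=\mathbb E(s_{j,t}\mid\mathcal F_r,\mathcal D_{j,-t})$. For every $\mathcal F$-stopping time $\tau\le R$, the Cauchy–Schwarz and Jensen inequalities give
$$\mathbb E|M_\tau|^2=\sum_j\mathbb E|M^{(j)}_\tau|^2\le\sum_jn_j\sum_t\mathbb E|\phi_\tau^{j,t}|^2 .$$
Take $\tau=\#\{r:\omega_r>x\}$, expand both sides into squared increments, and integrate over $x>0$. It remains to prove, for fixed $(j,t)$, that
$$\mathbb E\sum_r\omega_r|\Delta_r\phi|^2\le C\varepsilon^2,\tag{11}$$
where $\phi=\phi^{j,t}$ and $(\varepsilon,\delta)=(\varepsilon_j,\delta_j)$.

**Step 2. Likelihood ratios.** Let $\gamma$ be the law of a pure-noise record. Put
$$\ell_r(x)=\prod_{s\le r}\mathscr Q_{j,s}(Z_{j,s}\mid x,\mathcal D_{j,-t},Z_{<s}),\qquad w_r(x)=\frac{\ell_r(x)}{\int\ell_r\,d\gamma},\qquad g_r=\int w_r\,dP_a .$$
Then $\phi_r=\nabla g_r/g_r$.

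Let $\mathbb Q$ be the law obtained by running the protocol with record $t$ replaced by an independent draw from $\gamma$. Let $\mathcal G_r$ be generated by $a$, the original and auxiliary records and factors, and $Z_{\le r}$. On $\mathcal G_r$, we have $d\mathbb P/d\mathbb Q=w_r(\mathbf X_t^{(j)})$. On $\sigma(\mathcal F_r,\mathcal D_{j,-t})$, the density is $g_r$.

For almost every $x$, the process $w_r(x)$ is a $\mathbb Q$-martingale. Definition 1, applied in both directions, gives
$$\mathbb E_{\mathbb Q}\big\{(|w_R(x)-1|-2\varepsilon)_+\mid\mathcal G_0\big\}\le2\delta .\tag{12}$$
It also gives $\mathbb P(A)\le e\,\mathbb Q(A)+\delta$ and $\mathbb Q(A)\le e\,\mathbb P(A)+\delta$ for $A\in\mathcal G_R$.

**Step 3. Separating the effect of $\delta$.** We construct $\mathbb Q$-martingales starting at zero such that
$$w=1+w^\flat+w^\sharp,\qquad|w^\flat_r(x)|\le21\varepsilon,\qquad\mathbb E_{\mathbb Q}(|w_R^\sharp(x)|\mid\mathcal G_0)\le C\delta .\tag{13}$$
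The construction follows Gundy (1968). In this step, expectations are under $\mathbb Q$ given $\mathcal G_0$.

Let $U_r=w_r(x)-1$, and let $\tau$ be the first $r$ with $|U_r|>4\varepsilon$. By (12) and optional stopping, $\mathbb E|U_\tau|1_{\tau\le R}\le4\delta$ and $\mathbb Q(\tau\le R)\le\delta/\varepsilon$. Put $A_r=\sum_{s\le r}\mathbb E(\Delta_sU\,1_{\tau=s}\mid\mathcal G_{s-1})$, so that $\mathbb E\max_r|A_r|\le8\delta$.

The process $U_{r\wedge(\tau-1)}+A_r$ is a martingale with increments at most $16\varepsilon$ in absolute value. Define $w^\flat$ by stopping it when its absolute value first exceeds $5\varepsilon$. On $\{\tau>R,\ \max_r|A_r|\le\varepsilon\}$, we have $w_R^\sharp=-A_R$. The complement has probability at most $9\delta/\varepsilon$, and there $|w_R^\sharp|\le(|U_R|-2\varepsilon)_++23\varepsilon$. This proves (13).

Under $\mathbb Q$, the law of $Z_{j,r}$ given $\mathcal G_{r-1}$ depends only on $(\mathcal D_{j,-t},Z_{<r})$. Hence the function $w_r^\flat$ is $\mathcal H_r$-measurable.

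**Step 4. Discarding the remainder.** Write $g=1+g^\flat+g^\sharp$ according to (13). The score bound gives $|\nabla g_r^\flat|\le Cd$. It also shows that the $\mathbb Q$-martingale $N=(g^\sharp,\nabla g^\sharp)$ has $\mathbb E_{\mathbb Q}|N_R|\le Cd\delta$.

Put $\chi_r=1\{\max_{s\le r}w_s(\mathbf X_t^{(j)})\le e^2\}$, which is $\mathcal H_r$-measurable. For nonnegative adapted $b_r$, write $(\sum_r b_r)^2$ as the sum of its adapted increments and change measure in each. This gives
$$\mathbb E\Big(\sum_r\chi_rb_r\Big)^2\le e^2\,\mathbb E_{\mathbb Q}\Big(\sum_rb_r\Big)^2.\tag{14}$$

Let $\mathcal A$ be the event that
$$\min_rg_r\ge e^{-2},\qquad\chi_R=1,\qquad\max_r|N_r|+\Big(\sum_r|\Delta_rN|^2\Big)^{1/2}\le\sqrt\delta .$$
Optional stopping and the two inequalities following (12) bound the $\mathbb P$-probabilities of the first two failures by $\delta$ and $2\delta$. With (F2), we get $\mathbb P(\mathcal A^c)\le Cd\sqrt\delta$. Applying (F2) to $\phi$, the contribution of $\mathcal A^c$ to (11) is at most
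$$d^{K+2}\,\mathbb P(\mathcal A^c)^{1/2}\,Cd^2\le Cd^{K+5}\delta^{1/4}\le C\varepsilon^2 .$$

On $\mathcal A$, the identity $\Delta_r\phi=\Delta_r\nabla g/g_r-\nabla g_{r-1}\,\Delta_rg/(g_rg_{r-1})$ bounds $\sum_r\omega_r|\Delta_r\phi|^2$ by
$$C\sum_r\omega_r\chi_r\big(|\Delta_r\nabla g^\flat|^2+|\nabla g^\flat_{r-1}|^2|\Delta_rg^\flat|^2\big)+Cd^{K+2}\delta\Big(d^2+\sum_r\chi_r|\Delta_rg^\flat|^2\Big).\tag{15}$$
By (14) and (F2), the last term has expectation at most $Cd^{K+4}\delta\le C\varepsilon^2$.

**Step 5. The main term.** Let $G_r(y)=\int w_r^\flat(y+x/\sqrt2)\,\gamma(dx)$. Its first and second Euclidean derivatives are constant multiples of Hermite coefficients of the integrand. Bessel's inequality gives $|\nabla^iG_r(y)|\le C\varepsilon$ for $i=0,1,2$, free of dimension.

Let $\widetilde{\mathbb E}$ integrate over the auxiliary records only. Then $g_r^\flat=\widetilde{\mathbb E}G_r(\widetilde{\mathbf X}_0)$. By (10), its gradient in $a_k$ is the tangential part of
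$$\sqrt\lambda\,\widetilde{\mathbb E}\big\{\tilde f_1\nabla G_r(\widetilde{\mathbf X}_1)\,T_{1,k}(a)\big\}=\lambda\,\widetilde{\mathbb E}\big\{\nabla^2G_r(\widetilde{\mathbf X}_2)\,T_{2,k}(a)\big\}.$$
Here each derivative tensor is viewed as a linear map whose output is one mode-$k$ slot.

The weight $\omega_r$ is the maximum of $1/\{\lambda^i\varphi_i(\widehat q_{r-1}\wedge1)\}$ over $i\in\{1,2\}$, or over $i=2$ alone when $K=1$. By the Cauchy–Schwarz inequality, the expectation of the first term of (15) is therefore bounded by a constant number of sums of the form in Lemma 4, with
$$B_r=\chi_r\,\Delta_r\nabla^iG(\widetilde{\mathbf X}_i)\qquad\text{or}\qquad B_r=\chi_r\,\Delta_rG(\widetilde{\mathbf X}_0)\,\nabla^iG_{r-1}(\widetilde{\mathbf X}_i).$$
These maps are $\mathcal H_r$-measurable. Each $\nabla^iG_r(\widetilde{\mathbf X}_i)$ is a $\mathbb Q$-martingale bounded by $C\varepsilon$. Hence (14) and (F2) give $\|\sum_r|B_r|^2\|_2\le C\varepsilon^2$. Lemma 4 now proves (11). ∎

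Let $\mathbb P^0$ be the law under which $a$ and the transcript are independent with the same marginals. Then $e^{\imath_r}=d\mathbb P/d\mathbb P^0$ on $\mathcal F_r$.

**Lemma 6 (Maximal logarithmic Sobolev inequality).** *For $I\ge8$, let $\tau_I$ be the first $r$ with $\imath_r>I$, or $R$ if there is none. Then*
$$\mathbb P(\imath_R^*>I)\le e^{2-I/2}+\frac C{dI}\,\mathbb E|M_{\tau_I}|^2 .$$

*Proof.* Put $M^*=\max_{r\le\tau_I}|M_r|$ and $\psi(x)=1\wedge x_+$. By Doob's inequality, it suffices to prove the bound with $M^*$ in place of $M_{\tau_I}$. Jensen's inequality and (8) give
$$\int F^2d\pi\le\frac C{dI}\int|\nabla F|^2d\pi\qquad\text{whenever }\pi(F\ne0)\le e^{-I/4}.\tag{16}$$
Let $\tau'$ be the first $r$ with $\imath_r>I-1$. We split $\{\tau'\le R\}$ into $A_1=\{\imath_{\tau'}\ge I+1\}$ and $A_2=\{\imath_{\tau'}<I+1\}$.

**Large overshoot.** Put $F_r=e^{\imath_r/2}\psi(\imath_r-I)\psi(I-\imath^*_{r-1})$. For each transcript, $\pi(F_r\ne0)\le e^{-I}$. Also, $|\nabla F_r|^2\le Ce^{\imath_r}\max_{s\le r}|M_s|^2\,1_{\tau_I=r}$ almost everywhere. Summing (16) over $r$ gives
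$$\mathbb P(A_1)\le\sum_r\mathbb E^0F_r^2\le\frac C{dI}\,\mathbb E(M^*)^2 .$$

**Small overshoot.** Let $\zeta$ be the first $r$ with $\pi(\imath_r^*>I-2)>e^{-I/2}$, or $R$ if there is none. It depends only on the transcript. Ville's inequality gives $\mathbb P^0(\imath_R^*>I-2)\le e^{2-I}$, so $\mathbb P(\zeta<R)\le e^{2-I/2}$.

Put $F=\psi(\imath_\zeta^*-I+2)$. Then $\pi(F\ne0)\le e^{-I/2}+e^{2-I}\le e^{-I/4}$. Changing measure at time $\tau'$ gives
$$\mathbb E^0F^2\ge e^{-I-1}\,\mathbb P(A_2,\ \tau'\le\zeta).$$
Almost everywhere, $|\nabla F|^2>x$ implies that some $r\le\tau_I$ has both $\imath_r>I-2$ and $|M_r|^2>x$. Change measure at the first such $r$ and integrate over $x$. This gives $\mathbb E^0|\nabla F|^2\le e^{2-I}\mathbb E(M^*)^2$. By (16),
$$\mathbb P(A_2)\le e^{2-I/2}+\frac C{dI}\,\mathbb E(M^*)^2 .\qquad∎$$

### A.4 Proofs of theorems and corollaries

*Proof of Theorem 1.* Take a schedule attaining (2). For $1\le r<R'$, replace $q_r$ by
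$$q_r'=1\wedge\max\{q_r,\ 2^r\log(d)/d\},$$
and move directly to $1/\alpha$ after the first $q_r'=1$. The new schedule has length at most $R\wedge R_0$. We have $q_1'\le q_1+2q_0\log d$, and $q'_r\le q_r+2q'_{r-1}$ at later intermediate steps. By (3) and (4), its cost in (2) is at most $S_R^*(\alpha)+CS_0\log d\le CS_R^*(\alpha)$.

Fill the groups greedily until each meets the size condition of Lemma 2. A group exceeds its requirement by at most $\max_jn_j^2\le d^2/\lambda^2\le S_0$. There are at most $KR_0$ groups, so $S\ge C\Lambda S_R^*(\alpha)$ suffices to fill them all.

Choose $c_1\le1/2$ so that the initial vectors satisfy $\min_k\langle v_k,a_k\rangle^2\ge c_1/d$ with probability at least $0.9$. For a large constant $\Lambda$, Lemma 2 gives $\cot^2\angle(v_k,a_k)\ge2q'_r$ after round $r$. When $q'_r\le1$, this implies $\langle v_k,a_k\rangle^2\ge q'_r/2$, so the induction continues. In the last round it gives
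$$|\widehat a_k\widehat a_k^\top-a_ka_k^\top|^2=2\sin^2\angle(\widehat a_k,a_k)\le\alpha .$$
The total failure probability is at most $0.1+C/\Lambda+C\log(d)/d\le1/3$. ∎

*Proof of Theorem 2.* Let $\vartheta=\angle(\widehat a_k,a_k)$. With probability at least $2/3$, we have $2\sin^2\vartheta\le\alpha$, and hence $\cot^2\vartheta\ge1/\alpha\ge1$.

**Step 1. A bound for any number of rounds.** The spherical cap bound gives
$$\mathbb P(\cot^2\vartheta\ge1,\ \imath_R\le\sqrt d)\le e^{\sqrt d}\,\mathbb P^0(\cot^2\vartheta\ge1)\le2e^{\sqrt d-d/4}.$$
Thus $\mathbb P(\imath_R>\sqrt d)\ge1/2$. We sum Lemma 6 over the powers of two $I\in[8,\sqrt d]$. Since $\{r\le\tau_I\}=\{d\,\widehat q_{r-1}\le I\}$, the second bound in (3) gives
$$\sum_I\frac{1_{r\le\tau_I}}{dI}\le\frac{2\cdot1\{\widehat q_{r-1}\le d^{-1/2}\}}{d^2\,\widehat q_{r-1}}\le\frac{C\omega_r}{S_0}.$$
Lemma 5 yields $c\log d\le C+CS/S_0$. As $d\ge d_0$,
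$$S\ge cS_0\log d .\tag{17}$$

**Step 2. The last round.** Every Lipschitz $F$ satisfies the Hardy inequality
$$\int|\nabla F|^2d\pi\ge\int F^2\,(b^2\cot^2\vartheta-b)\,d\pi,\qquad b=(d-3)/2 .\tag{18}$$
To see this, expand $\int|\nabla F+bF\cot\vartheta\,\nabla\vartheta|^2d\pi\ge0$ and integrate by parts, using $\operatorname{div}(\cot\vartheta\,\nabla\vartheta)=(d-3)\cot^2\vartheta-1$.

Take $F^2=e^{\imath_R}\omega_R$. Almost everywhere, $|\nabla\log\omega_R|\le2K\max_{s<R}|M_s|$. Put $N_s=\sum_{r\le s}\omega_r^{1/2}\Delta_rM$. Since the weights are nonincreasing, summation by parts gives $\omega_R^{1/2}\max_s|M_s|\le2\max_s|N_s|$. Doob's inequality and Lemma 5 then give $\mathbb E^0|\nabla F|^2\le CS$. By (18) and $d\omega_R\le S_0$,
$$d^2\,\mathbb E(\omega_R\cot^2\vartheta)\le C(S+S_0).\tag{19}$$
Since $\omega_R\ge1/\Phi(1)$, it follows that $d^2/\{\alpha\Phi(1)\}\le CS$. Together with (17) and (4), this proves the theorem for $R\ge R_0$.

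**Step 3. The earlier rounds.** Suppose that $R<R_0$. Define
$$\bar q_0=1/d,\qquad\bar q_r=\max\{2\bar q_{r-1},\ \imath_r/d\},\qquad\bar\omega_r=1/\Phi(\bar q_{r-1}).$$
Then $\bar q_r\ge\widehat q_r$, $\bar\omega_r\le\omega_r$ and $\bar\omega_{r+1}\le\bar\omega_r/2$. By martingale orthogonality, $J_r=\mathbb E\bar\omega_r|M_r|^2$ satisfies
$$J_r\le J_{r-1}/2+\mathbb E\omega_r|\Delta_rM|^2,\qquad J_0=0 .$$
Lemma 5 gives $\sum_rJ_r\le CS$. Almost everywhere, $|\nabla\log\bar\omega_r|\le2K\max_{s<r}|M_s|$. Thus $F_r^2=e^{\imath_r}\bar\omega_r$ satisfies
$$\sum_r\mathbb E^0|\nabla F_r|^2\le C\sum_r\sum_{s\le r}2^{s-r}J_s\le CS .$$

For each transcript, $\int F_r^2d\pi\le\bar\omega_1$. Hence (8) gives
$$\mathbb E\big[\bar\omega_r\{\imath_r-\log(\bar\omega_1/\bar\omega_r)\}\big]\le(C/d)\,\mathbb E^0|\nabla F_r|^2 .$$
We have $\log(\bar\omega_1/\bar\omega_r)\le2Kd\,\bar q_{r-1}$ and $\mathbb E(\imath_r)_-\le1$. By (3), $d^2\bar\omega_r\bar q_{r-1}\le S_0$ and $d\bar\omega_1\le S_0$. Since $\bar q_r\le2\bar q_{r-1}+(\imath_r)_+/d$, multiplying by $d$ and summing over $r$ gives
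$$d^2\,\mathbb E\sum_{r<R}\frac{\bar q_r}{\Phi(\bar q_{r-1})}\le C(S+RS_0).\tag{20}$$

**Step 4. Extracting a schedule.** By (17), $RS_0\le CS$. By (19), (20) and Markov's inequality, with probability at least $1/2$,
$$d^2\sum_{r<R}\frac{\bar q_r}{\Phi(\bar q_{r-1})}+\frac{d^2\cot^2\vartheta}{\Phi(\bar q_{R-1}\wedge1)}\le CS .$$
Some outcome satisfies both this inequality and $\cot^2\vartheta\ge1/\alpha$. For that outcome, follow $\bar q_r\wedge1$ until it reaches $1$ or until $r=R-1$, and then append $1/\alpha$. This is a schedule of length at most $R$ and cost at most $CS$. Therefore $S_R^*(\alpha)\le CS$. ∎

*Proof of Corollary 1.* Part (ii) follows from (3). Part (iii) follows from (4) and $\Phi(1)\asymp\lambda^2/(1+\lambda)$.

For (i), a schedule costs $(d^2/\lambda^2)\sum_rq_r/q_{r-1}$. The ratios have product $A=d/\alpha$, and the last is at least $1/\alpha$. Their sum is at least $R'A^{1/R'}$, which is decreasing for $R'\le\log A$ and is always at least $\log d$. This proves the lower bound when $R'\le\bar R$. Otherwise $\bar R=\lfloor\log d\rfloor$, and we use $\bar RA^{1/\bar R}\le C(\log d+1/\alpha)$. For the upper bound, take $q_r=1\wedge(A^{r/\bar R}/d)$ for $r<\bar R$.

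For (iv), we may take $\alpha=1$. Since $\lambda$ is bounded, $\Phi\asymp\lambda^2\varphi_2$ on $[1/d,1]$. Write $q_r=d^{x_r-1/2}$ and $b=2K-1$. The cost of round $r$ then has order
$$S_0\,d^{\,x_r-\max(x_{r-1},\,bx_{r-1})}.$$
Hence $S_R^*(1)\asymp S_0d^\kappa$, where $\kappa$ is the least number for which $R$ iterations of $x\mapsto\kappa+\max(x,bx)$ take $-1/2$ to at least $1/2$. For $\kappa>0$ the orbit increases, so it switches branches at most once. Its $R$th point is therefore
$$\max_{0\le s<R}\ b^s\Big\{\kappa\Big(R-s+\sum_{i=1}^sb^{-i}\Big)-\frac12\Big\}.$$
Setting this equal to $1/2$ gives $\kappa=\kappa_R$. ∎
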